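# Probing the anomalous WWγ coupling with W linear polarization in photoproduction at the LHeC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest projection for the anomalous coupling $\lambda_\gamma$ at the Large Hadron electron Collider (LHeC) uses $e^-p\to e^-W^\pm j$ events in which the scattered electron has $p_T>10$ GeV. We show that the events failing this cut give a stronger bound. Their rate has no term linear in $\lambda_\gamma$, but the linear polarization of the $W$ has one that grows as $p_T^2$. It can be measured from transverse momenta alone, without the scattered electron and without a neutrino ambiguity. We construct an explicit event weight and derive a lower bound on its significance, with the full $W$ mass dependence and with the lepton, jet and missing-energy thresholds. With 1 ab$^{-1}$, at parton level and with statistical errors only, the 95% C.L. reach is $|\lambda_\gamma|<0.0022$ for a 60 GeV electron beam and $0.0012$ for 140 GeV. These intervals are 2.9 and 2.4 times narrower than the best published LHeC intervals, and they need no knowledge of the normalization. Counting events gives $|\Delta\kappa_\gamma|<0.0026$ and $0.0018$.

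## I. Introduction

The Large Hadron Collider (LHC) has found no new elementary particle since the Higgs boson. Precise measurements of known interactions have therefore become a main route to physics beyond the Standard Model (SM). The triple gauge couplings are a natural target, because gauge symmetry fixes them completely.

The LHeC would collide a 7 TeV proton beam with electrons, for which 60 and 140 GeV are the usual benchmarks [1]. Anomalous triple gauge couplings (aTGCs) at this machine have been studied in $\nu_e\gamma j$ production [2,3] and in single $W$ production [4–6]. The best projection for $\lambda_\gamma$ known to us is that of Li, Shen, Wang, Xu, Zhang and Zhu [4]. They use the azimuthal angle between the scattered electron and the jet, and require $p_{Te}>10$ GeV. Most $W$ bosons are produced by nearly real photons and fail this cut. Köksal et al. [5] studied such events through their total rate, which constrains $\Delta\kappa_\gamma$ well and $\lambda_\gamma$ poorly.

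In this paper we recover the sensitivity to $\lambda_\gamma$ in the photoproduction sample. Several ingredients are known:

- The amplitudes for $\gamma q\to Wq'$ with aTGCs were studied in Refs. [7,8].
- Decay azimuths restore the interference between $\lambda_\gamma$ and the SM. This was developed for the LHC in Refs. [9,10], and Ref. [11] examined the subprocess $\gamma q\to q'\ell\nu$ in that setting.
- Transverse momenta fix the Collins–Soper angles of a $W$ up to one sign [12].
- Weighted event sums are the basis of optimal observables [13].

Our contribution is a weight suited to untagged $ep$ events, an analytic bound on its significance after cuts, and the resulting LHeC reach. No simulation is used.

Section II gives the polarized cross sections and the earlier bounds. Section III covers event selection, reconstruction and the event weights. Section IV contains the numerical results, and Section V concludes. Two derivations are given in the appendices.

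## II. aTGC and linear polarization of the W

We use the standard $C$- and $P$-conserving vertex [14],

$$
\mathcal L=-ie\Big[W^\dagger_{\mu\nu}W^\mu A^\nu-W^\dagger_\mu A_\nu W^{\mu\nu}+\kappa_\gamma W^\dagger_\mu W_\nu F^{\mu\nu}+\frac{\lambda_\gamma}{M_W^2}W^\dagger_{\rho\mu}W^\mu{}_\nu F^{\nu\rho}\Big], \tag{1}
$$

with $\kappa_\gamma=1+\Delta\kappa_\gamma$. The magnetic moment of the $W$ is $e(1+\kappa_\gamma+\lambda_\gamma)/2M_W$. From now on $M_W=1$ unless units are shown.

For $\gamma(k)+q(p_1)\to W(P)+q'(p_2)$ with massless quarks, define the positive invariants

$$
s=2k\cdot p_1,\qquad t=2p_1\cdot p_2,\qquad u=2k\cdot p_2,\qquad D=1+t=s-u .
$$

The transverse momentum and transverse mass of the $W$ obey

$$
p_T^2=\frac{tu}{s},\qquad m_T^2=1+p_T^2=\frac{D(1+u)}{s}. \tag{2}
$$

The flavor enters only through the radiation factor [15]

$$
K=s-e_qD ,
$$

where $e_q=2/3$ or $1/3$ is the magnitude of the incoming quark or antiquark charge.

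Take $z$ along the photon and $x$ along the transverse momentum of the $W$. A boost along $z$ to $P_z=0$, followed by a boost along $x$, gives the Collins–Soper rest frame. Let $\sigma_i$ denote $d\hat\sigma/dt$ for a $W$ linearly polarized along axis $i$ of this frame, and let $\sigma=\sigma_x+\sigma_y+\sigma_z$. For unpolarized beams, Appendix A gives

$$
\sigma_i=\frac{\sigma_\infty N_i}{4s^3uD^2},\qquad \sigma_\infty=\sqrt2\,\alpha G_F=46.9\ \text{pb}. \tag{3}
$$

To first order in the aTGCs,

$$
\begin{aligned}
N_x&=\frac{K^2}{m_T^2}\big[(t-u)^2+(1+u)^2\big]+\Delta\kappa_\gamma Ksu\Big[1+u+\frac{D(u-t)}{m_T^2}\Big]-\lambda_\gamma Kstu,\\
N_y&=K^2\big[(s-1)^2+(1+u)^2\big]+\Delta\kappa_\gamma Ksu(s+u)-\lambda_\gamma Kstu\,(s+u),\\
N_z&=\frac{K^2p_T^2}{m_T^2}\big[(s+1)^2+(1+u)^2\big]+\Delta\kappa_\gamma Ks(s+1)\frac{Dp_T^2}{m_T^2}+\lambda_\gamma Kstu\,(s+u+1).
\end{aligned} \tag{4}
$$

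We use three properties of Eq. (4).

1. The $\lambda_\gamma$ terms cancel in $\sigma$. This is why a rate measurement is weak. They add in $\sigma_z-\sigma_y$.
2. For $\lambda_\gamma=0$ the Lam–Tung relation [16], $\sigma_y=\sigma/2$, holds through first order in $\Delta\kappa_\gamma$.
3. In the SM $\sigma_x\le\sigma/(2m_T^2)$, because $|t-u|\le s-1$.

It is convenient to introduce

$$
v=\frac Ds,\qquad \beta=\frac{(s-1)^2+(1+u)^2}{2s^2}=1+\frac1{s^2}-\Big(1+\frac1s\Big)v+\frac{v^2}2 .
$$

At the SM point we then have

$$
\sigma=\sigma_\infty\frac{(1-e_qv)^2\beta}{(1-v)D^2},\qquad
\frac{\partial\sigma}{\partial\kappa_\gamma}=\sigma_\infty\frac{(1-e_qv)(1-v/2)}{D^2}, \tag{5}
$$

$$
\frac{\partial(\sigma_z-\sigma_y)}{\partial\lambda_\gamma}=\sigma_\infty\frac{t}{D^2}(1-e_qv)\Big(1-\frac v2+\frac1{4s}\Big). \tag{6}
$$

Since $s-1\le s$ and $1+u\le s$, we have $\beta\le1-v/2$. Hence the polarization asymmetry $(\sigma_z-\sigma_y)/\sigma$ has slope at least $p_T^2$ in $\lambda_\gamma$, for every flavor, energy and scattering angle. There are no cancellations when we integrate over unobserved variables.

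Table I lists earlier $ep$ projections. For orientation, the CMS $W\gamma$ analysis [17] corresponds to $|\lambda_\gamma|\lesssim0.004$. Newer LHC analyses are available [18], and the $WW/WZ$ fit among them also involves the $WWZ$ vertex.

**Table I.** Earlier single-parameter 95% C.L. projections.

| Method | Energy | Luminosity | $\lambda_\gamma$ | $\Delta\kappa_\gamma$ |
|---|---|---|---|---|
| $e^-\mu^+\nu j$ angles [4] | $E_e=60$ GeV | 1 ab$^{-1}$ | [−0.007, 0.0056] | [−0.0043, 0.0054] |
| $e^-\mu^+\nu j$ angles [4] | $E_e=140$ GeV | 1 ab$^{-1}$ | [−0.0034, 0.0021] | [−0.002, 0.0017] |
| $\gamma q\to Wq'$ rate [5] | $E_e=60$ GeV | 0.1 ab$^{-1}$ | [−0.114, 0.063] | ±0.009 |
| $\gamma q\to Wq'$ rate [5] | $E_e=140$ GeV | 0.1 ab$^{-1}$ | [−0.071, 0.041] | ±0.0061 |
| $\gamma q\to Wq'$ rate [5] | $\sqrt{s_{ep}}=10$ TeV | 1 ab$^{-1}$ | [−0.0099, 0.0054] | ±0.00069 |

## III. Phenomenology of the photoproduction measurement

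### A. Event selection and photon flux

We select one charged lepton, one jet and missing transverse momentum, with the thresholds of Ref. [4]:

$$
p_{T\ell}>10\ \text{GeV},\quad p_{Tj}>20\ \text{GeV},\quad E_T^{\rm miss}>20\ \text{GeV},\quad \Delta R_{\ell j}>0.4 . \tag{7}
$$

We reverse the cut on the scattered electron and require $p_{Te}<10$ GeV. The sample is then disjoint from that of Ref. [4]. It contains no hard beam electron that could be confused with a decay electron.

In this region $Z$ exchange and $W$ emission from the electron line are power suppressed. The equivalent-photon flux is [19]

$$
f(y)=\frac{\alpha}{2\pi y}\Big\{\big[1+(1-y)^2\big]\ln\frac{(10\ \text{GeV})^2}{m_e^2y^2}-2(1-y)\Big\},
$$

where $y$ is the photon energy fraction. Since $-\ln y\ge1-y$,

$$
f(y)\ge f_0\,\frac{1+(1-y)^2}{y},\qquad f_0=\frac{\alpha}{\pi}\ln\frac{10\ \text{GeV}}{m_e}=0.02295 . \tag{8}
$$

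The parton densities that produce $W^+$ and $W^-$ are

$$
q_+=f_u+f_c+f_{\bar d}+f_{\bar s},\qquad q_-=f_d+f_s+f_{\bar u}+f_{\bar c}.
$$

The photon–quark luminosity per unit $\ln s$ is therefore at least $f_0\Phi_\pm$, where

$$
\Phi_\pm(s)=\int_\tau^1dx\,q_\pm(x)\Big[1+\Big(1-\frac\tau x\Big)^2\Big],\qquad \tau=\frac{sM_W^2}{4E_eE_p}. \tag{9}
$$

### B. Reconstruction of the decay angles

We treat the $W$ as narrow. Let $\mathbf n$ be the charged-lepton direction in the Collins–Soper frame. The laboratory transverse momenta are

$$
\mathbf p_{T\ell}=\tfrac12(p_T+m_Tn_x,\ n_y),\qquad \mathbf p_{T\nu}=\tfrac12(p_T-m_Tn_x,\ -n_y). \tag{10}
$$

The jet fixes $p_T$ and the $x$ axis, and the lepton then fixes $n_x$ and $n_y$. The two neutrino solutions differ by the sign of $n_z$. They give the same value of

$$
T=n_y^2-n_z^2=2n_y^2+n_x^2-1 . \tag{11}
$$

We use two regions:

$$
\text{band:}\quad p_T^2>\tfrac12,\quad |n_x|<n_0\equiv\frac{p_T-1/2}{m_T};\qquad\qquad
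\text{strip:}\quad p_T>\tfrac14,\quad |n_y|>\tfrac12 . \tag{12}
$$

Both lie inside the cuts (7), since $M_W/4=20.1$ GeV. In the band, both leptons have $x$ components above $1/4$, so they are in the hemisphere opposite to the jet. In the strip, both have $y$ components of magnitude above $1/4$. Their components along the jet are at most $\sqrt3/4$, so $\Delta\phi_{\ell j}>\pi/6$.

Reference [4] also requires $|\eta_{\ell,j}|<5$, which matters only in the proton direction. Measuring rapidities in that direction,

$$
p_Te^{\eta_j}=2xE_p\frac us,\qquad m_Te^{y_W}=2xE_p\frac Ds,\qquad |\sinh(\eta_\ell-y_W)|\le2 .
$$

By Eq. (2), an event can fail this cut only if $t<1.4x^2$ or $1+u<25x^2$. These are the ends of the angular range at large $x$. We estimate the loss at about one per cent or less and neglect it.

### C. The event weight for $\lambda_\gamma$

Let $X$ be the sum of a weight $w$ over the selected events. For Poisson statistics, its mean is the integral of $w$ over the expected event density, and its SM variance $V$ is the integral of $w^2$. If a coupling $\theta$ shifts the mean by $\theta R$, then

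$$
\chi^2=\theta^2\,\frac{R^2}{V}\ \ge\ \theta^2\,(2R-V). \tag{13}
$$

The right side is linear in the event density, so we can bound it at each $(s,t)$ and integrate afterwards.

Our regions and weights are even in $n_x$ and in $n_z$. Only the following part of the decay distribution contributes:

$$
\frac{d\sigma}{d\Omega}=\frac3{8\pi}\sum_i\sigma_i(1-n_i^2)
=\frac{3}{16\pi}\Big[\sigma+\sigma_x+(\sigma-3\sigma_x)n_x^2+(\sigma_z-\sigma_y)T\Big]. \tag{14}
$$

Write $T=(1-n_x^2)\cos2\psi$, with $\psi$ the azimuth about the $x$ axis, and define

$$
\rho=\frac{15}{16}\int_{-n_0}^{n_0}(1-n_x^2)^2dn_x=\frac{15n_0-10n_0^3+3n_0^5}{8}.
$$

Integration over the band gives

$$
\int T\,d\sigma=\frac\rho5(\sigma_z-\sigma_y),\qquad
\int T^2d\sigma=\frac\rho5\Big[\sigma+\sigma_x+\langle n_x^2\rangle(\sigma-3\sigma_x)\Big]. \tag{15}
$$

Here $\langle n_x^2\rangle$ is the average over the band with weight $(1-n_x^2)^2$. It increases with $n_0$ and equals $1/7$ at $n_0=1$.

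In the band $m_T^2>3/2$, so property 3 gives $\sigma-3\sigma_x\ge0$ in the SM. Therefore

$$
\int T^2d\sigma\le\frac{8\rho}{35}\Big(\sigma+\frac{\sigma_x}2\Big)
\le\frac{8\rho}{35}\Big(1+\frac1{4m_T^2}\Big)\sigma
\le\frac{8\rho^2}{35}\,\frac{p_T^2}{p_T^2-1/2}\,\sigma . \tag{16}
$$

The last step is proved in Appendix B.

We choose the weight

$$
w=\frac{21}{16}\,\frac{p_T^2-1/2}{\rho}\;T \tag{17}
$$

in the band, and zero outside it. By Eqs. (15) and (16), the contribution to $2R-V$ at fixed $(s,t)$ is at least

$$
\frac7{40}\Big(p_T^2-\frac12\Big)\Big[3\,\frac{\partial(\sigma_z-\sigma_y)}{\partial\lambda_\gamma}-\frac94\,p_T^2\,\sigma\Big].
$$

This is nonnegative by the slope bound of Section II, so we may use the lower bound (8) on the flux.

For one lepton flavor and charge, with integrated luminosity $L$ and branching fraction $B$, we obtain

$$
\boxed{\ \chi^2\ \ge\ \frac7{40}\,\lambda_\gamma^2\,L\,B\,\sigma_\infty f_0\int\frac{ds}s\,\Phi_\pm(s)\,\min_{e_q}h_\lambda(s)\ } \tag{18}
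$$

where

$$
h_\lambda=\int_{D_-}^{D_+}\!dD\,\frac{(D-D_-)(D_+-D)(D-1)}{sD^2}
\Big[3(1-e_qv)\Big(1-\frac v2+\frac1{4s}\Big)-\frac94(1-e_qv)^2\beta\Big]. \tag{19}
$$

The limits $D_\pm=\tfrac12\big(s+1\pm\sqrt{s^2-4s+1}\big)$ solve $p_T^2=1/2$, and $h_\lambda=0$ for $s<2+\sqrt3$. The integrand is a finite sum of powers of $D$.

**Size of the quadratic term.** The amplitudes of Appendix A give the coefficient of $\lambda_\gamma^2$ in $N_z-N_y$ as

$$
\frac{s^3tu}4+\frac{s^2tu^2(u-t)}{4(1+u)} .
$$

Its magnitude is at most $s^3tu/2$. The linear coefficient is at least $2s^3tu/3$, because $K\ge s/3$. The relative correction to the signal is thus at most $3|\lambda_\gamma|/4$ at every energy.

**Independence of the normalization.** In Eq. (17), replace $T$ by $T-\bar T(p_T)$, where $\bar T$ is the SM mean in the band at that $p_T$. The SM expectation of $X$ then vanishes however each $p_T$ bin is normalized, and the variance cannot increase.

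The signal changes only through the $\lambda_\gamma$ dependence of the band rate, which by Eq. (14) is

$$
\tfrac34n_0(\sigma+\sigma_x)+\tfrac14n_0^3(\sigma-3\sigma_x).
$$

Using $\sigma_y-\sigma_z=\sigma_x\le\sigma/3$ in the SM and $\rho\le15n_0/8$, we find $|\bar T|\le1/8$. The derivative of the band rate is $\tfrac34n_0(1-n_0^2)\,\partial\sigma_x/\partial\lambda_\gamma$. Since $\rho\ge\tfrac{15}8n_0(1-n_0^2)$, Eq. (4) limits the relative change of the signal to

$$
\frac{2|\bar T|}{2s+2u+1}<\frac1{8s}. \tag{20}
$$

Averaged over the spectrum of Section IV, this is below one per cent.

### D. The event count for $\Delta\kappa_\gamma$

For $\lambda_\gamma=0$, property 2 and Eq. (14) give the normalized distribution $\tfrac3{16}(3-n_y^2)$ for $n_y$. The strip therefore accepts exactly $29/64$ of both the SM term and the interference term.

With the constant weight $w=3/4$ in the strip, Eqs. (5) and (13) give

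$$
\chi^2\ge\frac{29}{64}\,\Delta\kappa_\gamma^2\,L\,B\,\sigma_\infty f_0\int\frac{ds}s\,\Phi_\pm\min_{e_q}h_\kappa, \tag{21}
$$

$$
h_\kappa=\int_{p_T>1/4}\frac{dD}{D^2}\Big[\frac32(1-e_qv)\Big(1-\frac v2\Big)-\frac9{16}\,\frac{(1-e_qv)^2\beta}{1-v}\Big].
$$

The limits are the roots of $D^2-(s+1)D+17s/16$. This is a rate measurement of the kind proposed in Ref. [5], and it does require the normalization.

## IV. Results

We take $E_p=7$ TeV, $M_W=80.4$ GeV, $B=0.107$ and $L=1$ ab$^{-1}$. For the parton densities at a scale of 100 GeV we use

$$
xq_+=0.36\,x^{-1/3}(1-x)^4(1+6x),\qquad xq_-=0.39\,x^{-1/3}(1-x)^4 . \tag{22}
$$

These forms lie somewhat below the leading-order Les Houches benchmark densities [20] in the relevant range:

| $x$ | 0.01 | 0.1 | 0.3 | 0.5 |
|---|---|---|---|---|
| $xq_+$, Eq. (22) | 1.70 | 0.81 | 0.36 | 0.11 |
| $xq_+$, benchmark (rounded) | 1.9 | 0.86 | 0.40 | 0.13 |
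| $xq_-$, Eq. (22) | 1.74 | 0.55 | 0.14 | 0.031 |
| $xq_-$, benchmark (rounded) | 1.8 | 0.57 | 0.17 | 0.037 |

A 10% change in the densities changes the projected limits by 5%.

With Eq. (22), the integrals $h_\lambda$, $h_\kappa$ and $\Phi_\pm$ are all elementary. Their values are listed in Table II.

**Table II.** Inputs to Eqs. (18) and (21). The $h$ entries are for $e_q=2/3$, with $e_q=1/3$ in parentheses.

| $s$ | $h_\lambda$ | $h_\kappa$ | $\Phi_+$, 60 GeV | $\Phi_-$, 60 GeV | $\Phi_+$, 140 GeV | $\Phi_-$, 140 GeV |
|---|---|---|---|---|---|---|
| 2 | 0 | 0.084 (0.060) | 6.14 | 4.96 | 9.11 | 7.98 |
| 4 | 0.0094 (0.0110) | 0.314 (0.299) | 4.26 | 3.14 | 6.62 | 5.44 |
| 8 | 0.653 (0.709) | 0.508 (0.496) | 2.76 | 1.82 | 4.64 | 3.50 |
| 16 | 2.94 (3.06) | 0.649 (0.641) | 1.611 | 0.908 | 3.06 | 2.07 |
| 32 | 8.62 (8.80) | 0.742 (0.738) | 0.771 | 0.355 | 1.840 | 1.077 |
| 64 | 21.16 (21.38) | 0.801 (0.799) | 0.243 | 0.0852 | 0.931 | 0.450 |
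| 128 | 47.49 (47.73) | 0.836 (0.835) | 0.0232 | 0.0057 | 0.333 | 0.125 |
| 256 | 101.4 (101.7) | 0.856 (0.856) | 0 | 0 | 0.0481 | 0.0129 |

We evaluate the remaining integral with the trapezoidal rule in $\ln s$. It equals $\Sigma_\pm\ln2$, where $\Sigma_\pm$ is the sum of $\Phi_\pm\min h$ over the rows:

| | $\Sigma_+$, 60 GeV | $\Sigma_-$, 60 GeV | $\Sigma_+$, 140 GeV | $\Sigma_-$, 140 GeV |
|---|---|---|---|---|
| $\lambda_\gamma$ | 19.5 | 9.0 | 68.3 | 34.5 |
| $\Delta\kappa_\gamma$ | 4.83 | 3.06 | 9.21 | 6.44 |

Since $LB\sigma_\infty f_0\ln2=7.98\times10^4$, each lepton channel contributes

$$
\chi^2\ge1.40\times10^4\,\Sigma_\pm\,\lambda_\gamma^2
\qquad\text{or}\qquad
\chi^2\ge3.62\times10^4\,\Sigma_\pm\,\Delta\kappa_\gamma^2 . \tag{23}
$$

The event numbers are large, so we set $\chi^2=3.84$ for a 95% C.L. interval. The results are in Table III.

**Table III.** Single-parameter 95% C.L. reach with 1 ab$^{-1}$. The last row adds the independent $\mu^\pm$ results of Ref. [4], treating its best interval in each channel as Gaussian with the same half-width.

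| Channels | $\lambda_\gamma$, 60 GeV | $\lambda_\gamma$, 140 GeV | $\Delta\kappa_\gamma$, 60 GeV | $\Delta\kappa_\gamma$, 140 GeV |
|---|---|---|---|---|
| $\mu^+$ | ±0.0038 | ±0.0020 | ±0.0047 | ±0.0034 |
| $\mu^\pm$ | ±0.0031 | ±0.0016 | ±0.0037 | ±0.0026 |
| $e^+,\mu^+$ | ±0.0027 | ±0.0014 | ±0.0033 | ±0.0024 |
| $e^\pm,\mu^\pm$ | **±0.0022** | **±0.0012** | **±0.0026** | **±0.0018** |
| with Ref. [4] | ±0.0020 | ±0.0010 | ±0.0022 | ±0.0011 |

The best $\lambda_\gamma$ intervals of Ref. [4] have half-widths 0.0063 and 0.00275. Photoproduction alone improves them by factors of 2.9 and 2.4, equivalent to about eight and six times the luminosity. In the $\mu^+$ channel alone the factors are 1.7 and 1.4. The rest comes from the other three lepton channels.

The 60 GeV result is also stronger than the $\lambda_\gamma$ projections of Refs. [5,6] for much larger $ep$ colliders. For 60 GeV electrons on 50 TeV protons, Eq. (18) gives $\Sigma_++\Sigma_-\simeq450$. The reach with 1 ab$^{-1}$ is then $|\lambda_\gamma|\lesssim6\times10^{-4}$, provided the forward coverage is extended by two units of rapidity.

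The gain for $\Delta\kappa_\gamma$ is smaller. Photoproduction improves on Ref. [4] by a factor of 1.9 at 60 GeV and only matches it at 140 GeV. Our values are close to those of Ref. [5] scaled to 1 ab$^{-1}$, namely 0.0029 and 0.0019.

Like the intervals of Ref. [4], these are leading-order statistical projections. They omit detector effects, resolved photons, QCD corrections [21] and other production processes. Charged-current $W^-$ and single-top production, and mismeasured neutral-current scattering, would dilute the negative-lepton channels. They give no prompt positive lepton, which is why we list $e^+,\mu^+$ separately.

To realize the statistical reach, the $\lambda_\gamma$ measurement needs the SM mean $\bar T$ to an absolute accuracy of order $10^{-3}$. The $\Delta\kappa_\gamma$ measurement needs the total rate to about 0.1%.

## V. Conclusion

The linear polarization of photoproduced $W$ bosons measures $\lambda_\gamma$ through its interference with the SM. The weight (17) uses only the transverse momenta of the lepton and the jet, and Eq. (18) bounds its significance from below for any parton densities. The measurement is insensitive to the $WWZ$ vertex and to the normalization of the cross section.

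With 1 ab$^{-1}$ the LHeC reaches $|\lambda_\gamma|<0.0022$ at $E_e=60$ GeV and $0.0012$ at 140 GeV. To our knowledge these are the strongest projections for this coupling at the LHeC. We make no claim relative to the high-luminosity LHC or to future $e^+e^-$ colliders. The next steps are a higher-order calculation of $\bar T$ and a detector-level study.

## Appendix A: Polarized amplitudes

### 1. Helicity amplitudes

We use $\langle ij\rangle[ji]=2p_i\cdot p_j$ and $\langle i|\gamma^\mu|j]\langle k|\gamma_\mu|l]=2\langle ik\rangle[lj]$. The quark current is $J^\mu=\langle2|\gamma^\mu|1]$. Up to a phase, the decay current is $j^\mu=\langle\ell|\gamma^\mu|\eta]$, where $\ell$ is the outgoing fermion of the decay and $|\eta]=\not P|\ell\rangle$.

Consider $W^+$ production from a quark, and remove the factor $eg/\sqrt2$. The three diagrams sum to

$$
\begin{aligned}
\mathcal M={}&\frac{e_q}{s}\langle2|\not j\,(2p_1\!\cdot\!\epsilon+\not k\not\epsilon)|1]
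-\frac{e_q-1}{u}\langle2|(2p_2\!\cdot\!\epsilon+\not k\not\epsilon)\not j\,|1]\\
&-\frac1D\Big[2(P\!\cdot\!\epsilon)(j\!\cdot\!J)+(2+\Delta\kappa_\gamma)F(j,J)+\lambda_\gamma\Lambda\Big].
\end{aligned} \tag{A1}
$$

Here $F(A,B)=(A\cdot k)(\epsilon\cdot B)-(A\cdot\epsilon)(k\cdot B)$. With $q=P-k$,

$$
\Lambda=(P\!\cdot\!q)F(j,J)-(P\!\cdot\!J)F(j,q)-(j\!\cdot\!q)F(P,J)+(j\!\cdot\!J)F(P,q).
$$

In a gauge with $\epsilon\cdot J=0$, the relations $j\cdot P=J\cdot q=0$ and $2k\cdot P=D$ reduce this to

$$
\Lambda=(1-D)F(j,J)-2(k\!\cdot\!J)(k\!\cdot\!j)(P\!\cdot\!\epsilon).
$$

For the two photon helicities we make the following choices, both with $\epsilon\cdot J=0$:

$$
\begin{aligned}
h=1:\quad&\epsilon^\mu=\frac{\langle2|\gamma^\mu|k]}{\sqrt2\langle2k\rangle},&&C=\frac{\sqrt2[1k]}{\langle2k\rangle},&&a=\langle2\ell\rangle,&&b=\langle2k\rangle[k\eta],&&c=\langle21\rangle[1\eta];\\
h=2:\quad&\epsilon^\mu=\frac{\langle k|\gamma^\mu|1]}{\sqrt2[k1]},&&C=\frac{\sqrt2\langle2k\rangle}{[k1]},&&a=[1\eta],&&b=[1k]\langle k\ell\rangle,&&c=-[12]\langle2\ell\rangle.
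\end{aligned}
$$

Momentum conservation gives $a=b+c$ in both cases. The two spinor chains in Eq. (A1) equal $(-2Ca^2,\,0)$ for $h=1$ and $(0,\,2Ca^2)$ for $h=2$. For either helicity,

$$
(P\!\cdot\!\epsilon)(j\!\cdot\!J)=-Cac,\qquad F(j,J)=-Cab,\qquad 2(k\!\cdot\!J)(k\!\cdot\!j)(P\!\cdot\!\epsilon)=Cb(Da-b).
$$

Thus $\Lambda=-Cbc$. With $s_1=s$ and $s_2=u$,

$$
\mathcal M_h=\frac{2C}{s_hD}\Big[Ka^2+\frac{s_h}2\big(\Delta\kappa_\gamma\,ab+\lambda_\gamma\,bc\big)\Big],\qquad \Big|\frac{2C}{s_h}\Big|^2=\frac8{su}. \tag{A2}
$$

For $W^-$ production from a quark, the same formula holds with $e_q=1/3$ and an overall sign. The antiquark channels follow by $CP$, which leaves each $\sigma_i$ unchanged.

### 2. Projection on linear polarizations

In the Collins–Soper frame, with components $(0,x,z)$,

$$
2k=D\Big(1,-\frac{p_T}{m_T},\frac1{m_T}\Big),\quad
2p_1=(1+u)\Big(1,-\frac{p_T}{m_T},-\frac1{m_T}\Big),\quad
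2p_2=\Big(s-1,-\frac{(s+1)p_T}{m_T},\frac{t-u}{m_T}\Big).
$$

Each of $a,b,c$ is the contraction of $|\ell\rangle$ with a fixed spinor. These spinors can be chosen real, because the production momenta lie in the $xz$ plane. Define their null vectors by $|a|^2=2\ell\cdot v_a$, and likewise for $b$ and $c$. Then

$$
(v_a,v_b,v_c)=(p_2,\ u\tilde k,\ t\tilde p_1)\ \text{ for }h=1,\qquad (\tilde p_1,\ sk,\ tp_2)\ \text{ for }h=2,
$$

where a tilde reverses the spatial components.

Let $\boldsymbol\tau$ be the Pauli matrices. For real spinors $\xi,\zeta$, set $U^\mu=\xi^T(1,\boldsymbol\tau)\zeta$. Their spin-one product is

$$
\xi^Ti\tau_2\boldsymbol\tau\zeta=(U^z,\ iU^0,\ -U^x).
$$

So the polarizations $x,y,z$ have amplitudes proportional to $U^z,U^0,U^x$.

Since $U$ is bilinear and $a=b+c$, the products $a^2$, $ab$ and $bc$ correspond to $2v_a$, $v_a+v_b-v_c$ and $v_a-v_b-v_c$. The bracket in Eq. (A2) therefore corresponds to

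$$
\begin{aligned}
U_1={}&K\Big(s-1,-\frac{(s+1)p_T}{m_T},\frac{t-u}{m_T}\Big)
+\frac s2\Delta\kappa_\gamma\Big(u,-\frac{Dp_T}{m_T},-\frac{Du}{m_T}\Big)
+\frac s2\lambda_\gamma\big(-tu,\,-sp_Tm_T,\,0\big),\\
U_2={}&K(1+u)\Big(1,\frac{p_T}{m_T},\frac1{m_T}\Big)
+\frac u2\Delta\kappa_\gamma\big(s,\,0,\,sm_T\big)
+\frac u2\lambda_\gamma\Big(-st,\frac{sDp_T}{m_T},-\frac{tD}{m_T}\Big).
\end{aligned} \tag{A3}
$$

Define $N_x=\sum_h(U_h^z)^2$, $N_y=\sum_h(U_h^0)^2$ and $N_z=\sum_h(U_h^x)^2$. Expanding to first order and using Eq. (2) gives Eq. (4).

It remains to fix the normalization. The average of $|a|^4$ over decay angles is $(2v_a^0)^2/3$, which is one sixth of the sum of the squared components of $2v_a$. Since $j\cdot j^*=-2$, the sum over $W$ polarizations is $3/2$ times the angular average. Restoring the couplings,

$$
\sum|\mathcal M|^2=\frac{e^2g^2(N_x+N_y+N_z)}{suD^2}.
$$

Dividing by the four initial spin states and by $16\pi s^2$ gives Eq. (3), with $\sigma_\infty=e^2g^2/(16\pi M_W^2)=\sqrt2\alpha G_F$.

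## Appendix B: The acceptance inequality

The last step of Eq. (16) is

$$
\rho\ge\Big(1-\frac1{2p_T^2}\Big)\Big(1+\frac1{4m_T^2}\Big).
$$

Since $8(1-\rho)=(1-n_0)^3(8+9n_0+3n_0^2)$, it is equivalent to

$$
(1-n_0)^3(8+9n_0+3n_0^2)\le\frac{2p_T^2+5}{p_T^2m_T^2}.
$$

Put $r=p_T+m_T>1$. Then

$$
p_T=\frac{r^2-1}{2r},\qquad m_T=\frac{r^2+1}{2r},\qquad n_0=\frac{r^2-r-1}{r^2+1}.
$$

After clearing denominators, we must show that

$$
8r^2(r^4+8r^2+1)(r^2+1)^3-(r+2)^3(20r^4-15r^3+13r^2-3r+2)(r^2-1)^2\ge0 .
$$

This polynomial equals

$$
r^7\Big[(r-3)^2(8r^3+28r^2+79r+99)+262(r-3)+181\Big]
+\Big[149r^6-123r^5+177r^4-20r^3-40r^2-16\Big].
$$

For $r\ge1$ the cubic factor is at least 214. Since $262^2<4\cdot214\cdot181$, the first bracket is positive. The second is positive because $149>123$ and $177>20+40+16$. This proves the inequality.
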